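# A short proof of the zero-temperature phase diagram for double-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bissacot, Garibaldi and Thieullen described the zero-temperature behaviour of the Gibbs measures of double-well type potentials on the full two-shift. Their theorem has three parts: selection of one ground state, selection of an explicit mixture, and non-convergence. We derive all three, under the original hypotheses, from one elementary comparison between the lengths of the runs of 0's and of the runs of 1's. The comparison needs no asymptotic formula for the pressure. The quadratic equation that determines the limit is the statement that the run-length probabilities add up to one.

## 1. Introduction

### 1.1 The theorem

Let $\Sigma=\{0,1\}^{\mathbb N}$, let $\sigma$ be the shift, and let $[w]$ be the cylinder of sequences beginning with the word $w$. Following [BGT], a continuous function $H:\Sigma\to[0,\infty)$ of summable variation is a *double-well type potential* if, for all $n\ge1$,

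$$
H|_{[0^{n+1}1]}=a^0_n\ge0,\quad H|_{[1^{n+1}0]}=a^1_n\ge0,\quad H|_{[01^n0]}=b^0_n>0,\quad H|_{[10^n1]}=b^1_n>0,
$$

where, for $i=0,1$,

$$
\sum_{n\ge1}na^i_n<\infty,\qquad \sum_{k\ge1}\,\sup_{j\ge0}|b^i_k-b^i_{k+j}|<\infty. \tag{1}
$$

Let $\mu_\beta$ be the Gibbs measure of $H$ at inverse temperature $\beta$. Its definition is recalled in Section 2. The energies of a run of $n$ zeros and of a run of $n$ ones are the positive numbers

$$
u_n=b_n^1+\sum_{k=1}^{n-1}a_k^0,\qquad v_n=b_n^0+\sum_{k=1}^{n-1}a_k^1 .
$$

Put

$$
u=\lim_n u_n,\qquad v=\lim_n v_n,\qquad \Delta=\frac{u-v}{2}.
$$

For $0\le\kappa<\infty$ define

$$
\pi_\kappa=\frac{1}{1+c^2}\,\delta_{0^\infty}+\frac{c^2}{1+c^2}\,\delta_{1^\infty},\qquad c=\frac{\kappa+\sqrt{\kappa^2+4}}2 .
$$

For $\kappa=\infty$ put $c=\infty$ and $\pi_\infty=\delta_{1^\infty}$. Limits of measures are weak\* limits.

**Theorem** ([BGT, Theorem 1.2]). *Let $H$ be a double-well type potential with $v\le u$.*

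1. *If $\inf_n u_n<\Delta$, then $\mu_\beta\to\delta_{1^\infty}$ as $\beta\to\infty$.*
2. *If $\inf_n u_n\ge\Delta$ and $u>0$, then $\mu_\beta\to\pi_\kappa$, where $\kappa=\#\{n:u_n=\Delta\}<\infty$.*
3. *In the remaining case $u=v=0$, all $a^i_n$ vanish. One can then choose the $b^i_n$ so that $H$ is Lipschitz and, for some sequence $\beta_k\to\infty$,*
$$\mu_{\beta_{2k}}\to\delta_{0^\infty},\qquad \mu_{\beta_{2k+1}}\to\delta_{1^\infty}.$$

In the notation of [BGT], $u_n=H^1_n$, $u=H^1_\infty$, $v=H^0_\infty$ and $\inf_n u_n=H^1_{min}$. Their conditions compare $H^1_{min}+H^0_\infty$ and $H^1_n+H^0_\infty$ with $\frac12(H^1_\infty+H^0_\infty)$. Subtracting $H^0_\infty$ gives the conditions above.

### 1.2 Previous work

For locally constant potentials the zero-temperature limit always exists. This is due to Brémont [Br], and Jenkinson and Pollicott [JP] have recently given an elementary proof. Non-convergence was found by van Enter and Ruszel [ER] for circle-valued spins, and by Chazottes and Hochman [CH] for Lipschitz potentials on $\Sigma$. See also Coronel and Rivera-Letelier [CR].

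Double-well type potentials belong to a class for which Walters [W2] solved the eigenvalue problem of the transfer operator. Baraviera, Lopes and Mengue [BLM] proved part 1 when the $a^i_n$ are positive and the $b_n^i$ do not depend on $n$. For Lipschitz potentials of that special form, Leplaideur and Mengue [LM] gave another proof of convergence, along with a stability theorem. Their route passes through the exponential decay rate of the pressure, which they identify as a max-plus eigenvalue.

To my knowledge, the only proof of the whole theorem is the original one. It first simplifies $H$ by a coboundary. It then expresses $\mu_\beta[0]/\mu_\beta[1]$ through four series evaluated at the leading eigenvalue $\lambda$, and treats the three parts separately.

- Part 1 uses the exponential rates of $\lambda-1$ and of the series, obtained from a min-plus equation.
- Part 2 uses those rates, an auxiliary lemma on sequences, and sharp equivalents for $\lambda-1$ and all four series.
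- Part 3 uses a further five-step analysis of the eigenvalue equation and the series for a specially built potential.

### 1.3 What is new

The contribution is a simpler proof. Its new ingredient is the Proposition in Section 3, a single criterion that replaces all three analyses.

The idea is to compare the probabilities $p_n$ and $q_n$ that a run of 0's, respectively of 1's, has length $n$. The eigenvalue cancels in $p_n/q_n$, and for long runs this ratio is almost a constant $y^2$. Nearly all runs of 1's are long, so the long runs of 0's have total probability about $y^2$. The short ones have total probability about $\kappa y$. Hence $y^2+\kappa y\approx1$, and the ratio of the mean run lengths is about $y^2\approx1/c^2$.

Part 2 is the case $\kappa<\infty$ of the criterion, and part 1 is the case $\kappa=\infty$. Part 3 is again the case $\kappa=\infty$, applied to a new explicit example with the two symbols taking turns.

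The only result we quote is the classical Ruelle–Perron–Frobenius theorem, which defines $\mu_\beta$. The Lemma in Section 2 is known in substance [W2, BLM, BGT], and we include a direct proof. Separating short runs from long ones at a $\beta$-dependent length is also done in [BGT]. Alternating between widely separated energy scales is an idea of [ER], also used in [BGT].

## 2. Run lengths

Fix $\beta>0$ and let

$$
Lf(x)=e^{-\beta H(0x)}f(0x)+e^{-\beta H(1x)}f(1x).
$$

The Ruelle–Perron–Frobenius theorem for potentials of summable variation [W1] gives a number $\lambda>0$, a continuous function $\Phi>0$ and a probability measure $\nu$ such that

$$
L\Phi=\lambda\Phi,\qquad L^*\nu=\lambda\nu,\qquad \lambda^{-j}L^j1\to\Phi\ \text{ uniformly}.
$$

The Gibbs measure is the $\sigma$-invariant probability measure $\mu=\mu_\beta=\Phi\nu$. Invariance gives $\mu[01]=\mu[10]$. For $n\ge1$ define

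$$
p_n=\frac{\mu[10^n1]}{\mu[10]},\qquad q_n=\frac{\mu[01^n0]}{\mu[01]},\qquad A_n=e^{-\beta(u_n-\Delta)},\qquad B_n=e^{-\beta(v_n+\Delta)} .
$$

The shifts by $\Delta$ give $A_n$ and $B_n$ the same limit as $n\to\infty$.

**Lemma.** *The sequences $(p_n)$ and $(q_n)$ are probability distributions, with means*

$$
m_0=\sum_n np_n=\frac{\mu[0]}{\mu[01]},\qquad m_1=\sum_n nq_n=\frac{\mu[1]}{\mu[01]} . \tag{2}
$$

*There are $y>0$ and $z\in(0,1)$, depending on $\beta$, such that*

$$
p_n=yA_nz^n,\qquad q_n=y^{-1}B_nz^n\qquad(n\ge1). \tag{3}
$$

*Proof.* By continuity $H(0^\infty)=\lim a_n^0=0$. So $\lambda\Phi(0^\infty)=L\Phi(0^\infty)>\Phi(0^\infty)$, and $z:=1/\lambda<1$. For a symbol $s$ and a word $w$, the equation $L^*\nu=\lambda\nu$ gives

$$
\nu[sw]=z\int_{[w]}e^{-\beta H(sx)}\,d\nu(x). \tag{4}
$$

By induction $0<\nu[w]\le z^{|w|}$. Thus $\mu$ is positive on cylinders and has no atoms.

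By invariance $\mu[0^k1]=\mu[10^k1]+\mu[0^{k+1}1]$, so $\mu[0^k1]=\sum_{n\ge k}\mu[10^n1]$. The case $k=1$ gives $\sum p_n=1$. Summing over $k\ge1$ gives the formula for $m_0$, which is Kac's formula. The same argument applies to $(q_n)$.

Next, remove $n$ symbols one at a time using (4). At each step $H$ is constant on the cylinder concerned, so

$$
\nu[10^n1]=z^ne^{-\beta u_n}\,\nu[01],\qquad \nu[01^n0]=z^ne^{-\beta v_n}\,\nu[10].
$$

For every nonempty word $w$, the potential $H$ is constant on $[w01]$ and on $[w10]$. Hence each $L^j1$ is constant on $[01]$ and on $[10]$, and so is $\Phi$. We may therefore replace $\mu$ by $\nu$ in the definitions of $p_n$ and $q_n$. This gives (3) with $y=e^{-\beta\Delta}\nu[01]/\nu[10]$. ∎

## 3. The comparison

**Proposition.** *Let $H$ be a double-well type potential, and let $\beta\to\infty$ along a sequence. Suppose that there are integers $N=N(\beta)\to\infty$ such that*

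- **(a)** $\displaystyle\sup_{n>N}|\log(A_n/B_n)|\to0$;
- **(b)** $\displaystyle K:=\sum_{n\le N}A_n\to\kappa\in[0,\infty]$;
- **(c)** $\displaystyle(1+K)\sum_{n\le N^2}B_n\to0$.

*Then $\mu_\beta\to\pi_\kappa$ along this sequence.*

*Proof.* By (3) and (a),

$$
p_n=(1+o(1))\,y^2q_n\qquad\text{uniformly in }n>N. \tag{5}
$$

*Step 1: runs of 1's are long.* By (3) and (5), eventually $1=\sum p_n\le yK+2y^2$. It follows that $1/y\le K+2$: divide by $y$ if $y\le1$, and otherwise there is nothing to prove. Hence, by (c),

$$
\sum_{n\le N^2}q_n\le(K+2)\sum_{n\le N^2}B_n\to0. \tag{6}
$$

In particular $m_1\ge(1-o(1))N^2$.

*Step 2: $z^N\to1$.* We have $p_jq_n=e^{-\beta(u_j+v_n)}z^{j+n}\le z^{j+n}$. Sum this over $j\ge1$ and $n>N^2$. Writing $r=z^N$, and using (6) and $1-r\le N(1-z)$, we get

$$
1-o(1)\le\frac{z^{N^2}}{(1-z)^2}\le\frac{N^2r^N}{(1-r)^2}.
$$

The right side tends to $0$ along any subsequence on which $r$ stays bounded away from $1$. So $r\to1$.

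*Step 3: the total probability.* The sum $\sum_{n\le N}p_n$ lies between $z^NyK$ and $yK$. By (5) and (6), $\sum_{n>N}p_n=(1+o(1))y^2$. These two sums add up to $1$, so $t:=y^2+Ky\to1$. Solving for $y>0$ gives

$$
y=\frac{2t}{K+\sqrt{K^2+4t}}\to\frac1c ,
$$

where $1/c=0$ if $\kappa=\infty$.

*Step 4: the means.* The terms with $n\le N$ contribute at most $N$ to either mean. So (5) gives

$$
m_0=O(N)+(1+o(1))\,y^2\,\bigl(m_1-O(N)\bigr).
$$

By Step 1, $N=o(m_1)$. Therefore (2) yields

$$
\frac{\mu[0]}{\mu[1]}=\frac{m_0}{m_1}\to\frac1{c^2},\qquad \mu[01]=\mu[10]\le\frac1{m_1}\to0 .
$$

A non-constant word contains $01$ or $10$, so by invariance the measure of its cylinder tends to $0$. Consequently $\mu[0^j]=\mu[0]+o(1)$ and $\mu[1^j]=\mu[1]+o(1)$ for each fixed $j\ge1$. Thus $\mu_\beta\to\pi_\kappa$ on every cylinder. ∎

## 4. Convergence: parts 1 and 2

In both parts $u>0$ and $\Delta\ge0$. We check (a), (b) and (c) as $\beta\to\infty$, with $N=\lceil\beta^2\rceil$.

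**(a)** Fix $i$ and put $\omega_k=\sup_{j\ge0}|b^i_k-b^i_{k+j}|$. For every $k\le n$ we have $|b_n^i-\lim_j b^i_j|\le2\omega_k$. Averaging over $k\le n$ gives the first of the two bounds

$$
|b_n^i-\lim_j b^i_j|\le\frac2n\sum_{k\ge1}\omega_k,\qquad \sum_{k\ge n}a^i_k\le\frac1n\sum_{k\ge1}ka^i_k ,
$$

and the second is immediate. By (1), there is a constant $C$ with $|u_n-u|+|v_n-v|\le C/n$. So for $n>N$,

$$
|\log(A_n/B_n)|=\beta\,|(u_n-u)-(v_n-v)|\le C/\beta .
$$

**(b)** In part 1, some fixed $n$ has $u_n<\Delta$. For large $\beta$ we then have $K\ge A_n\to\infty$.

In part 2, the sequence $u_n-\Delta$ is nonnegative and tends to $(u+v)/2>0$. So the number $\kappa$ of its zero terms is finite, and all its other terms exceed some $\varepsilon>0$. Hence $K=\kappa+O(Ne^{-\beta\varepsilon})\to\kappa$.

**(c)** The sequences $u_n$ and $v_n+\Delta$ are positive and have positive limits, so they have a common lower bound $\eta>0$. Both $B_n$ and $A_jB_n=e^{-\beta(u_j+v_n)}$ are then at most $e^{-\beta\eta}$. Hence

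$$
(1+K)\sum_{n\le N^2}B_n\le(N^2+N^3)\,e^{-\beta\eta}\to0 .
$$

The Proposition applies along every sequence $\beta\to\infty$. This proves parts 1 and 2. ∎

## 5. Non-convergence: part 3

If $u=v=0$, all $a_n^i$ vanish, because $\sum_n a^0_n\le u$ and $\sum_n a^1_n\le v$. So $u_n=b_n^1$ and $v_n=b_n^0$.

Fix any $\theta\in(0,1)$ and give $\Sigma$ the metric $\theta^{\min\{i\,:\,x_i\ne x'_i\}}$. Define

$$
N_1=2,\qquad N_{k+1}=6N_k^2,\qquad J_k=\{n:N_k/2<n\le N_k\},\qquad \beta_k=\theta^{-2N_k^2}.
$$

The blocks $J_k$ are disjoint. We start from the symmetric energies $\theta^n$ and lower them on these blocks, for the two symbols in turn:

$$
u_n=\begin{cases}1/\beta_k& n\in J_k,\ k\text{ odd},\\ \theta^n&\text{otherwise},\end{cases}
\qquad
v_n=\begin{cases}1/\beta_k& n\in J_k,\ k\text{ even},\\ \theta^n&\text{otherwise}.\end{cases}
$$

Let $H=u_n$ on $[10^n1]$, $H=v_n$ on $[01^n0]$, and $H=0$ elsewhere.

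Since $0<u_n,v_n\le\theta^n$, condition (1) holds and $u=v=\Delta=0$. The function $H$ is constant on each cylinder of length $j\ge2$ other than $[10^{j-1}]$ and $[01^{j-1}]$. On these two, $0\le H\le\theta^{j-1}$. So $H$ is a Lipschitz double-well type potential.

Let $k\to\infty$ through odd values, and take $\beta=\beta_k$ and $N=N_k$. All blocks after $J_k$ lie beyond $3N^2$.

**(a)** For $N<n\le3N^2$ we have $u_n=v_n$. For $n>3N^2$ we have $\beta|u_n-v_n|\le\beta\theta^n\le\theta^{N^2}\to0$.

**(b)** We have $A_n=1/e$ on $J_k$, so $K\ge N/(2e)\to\infty$.

**(c)** Let $n\le N^2$. Either $v_n=\theta^n$, or $v_n=\theta^{2N_l^2}$ for some $l<k$, in which case $2N_l^2\le N$. In both cases $v_n\ge\theta^{N^2}$, so $\beta v_n\ge\theta^{-N^2}$. Since $K\le N$,

$$
(1+K)\sum_{n\le N^2}B_n\le(1+N)\,N^2\exp\bigl(-\theta^{-N^2}\bigr)\to0 .
$$

By the Proposition, $\mu_{\beta_k}\to\pi_\infty=\delta_{1^\infty}$ along odd $k$. For even $k$ the same three checks hold with the symbols $0$ and $1$ exchanged, so $\mu_{\beta_k}\to\delta_{0^\infty}$ along even $k$. This proves part 3 and completes the proof of the Theorem. ∎
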